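\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\psid}{\vec\psi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Local Colorings and Lov\'asz's Mobility Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mobility $m(H)$ of a finite graph $H$ measures the degree at which
spaces of homomorphisms into $H$ first become disconnected. Lov\'asz
conjectured that $m(H)\leq\chi(H)$, and Brightwell and Winkler proved
this up to a factor of two. We show that mobility is at most linear in
the local chromatic number $\psi(H)$, and even in its directed version,
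no matter how large the chromatic number is. In particular, the
conjecture holds for every graph with $\chi(H)\geq4\psi(H)-5$. We also
lower the general bound to $m(H)\leq2\chi(H)-3$ for non-bipartite $H$.
The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

One way to prove that a graph $H$ needs many colors is to show that
maps into $H$ are easy to deform. For a test graph $G$, the
homomorphisms $G\to H$ form a graph $\Hom(G,H)$, in which two
homomorphisms are adjacent when they differ at exactly one vertex. For
the complete graph $K_n$, this graph is connected whenever $G$ has
maximum degree at most $n-2$, while $\Hom(K_n,K_n)$ has no edges at
all. Brightwell and Winkler \cite{BW} used this behavior to define an
invariant of an arbitrary target.

\begin{defn}
The \emph{mobility} $m(H)$ of a finite graph $H$ is the largest $m$
such that $\Hom(G,H)$ is connected or empty for every finite graph $G$
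of maximum degree at most $m-2$.
\end{defn}

A conjecture of Lov\'asz, recorded in \cite{BW}, asserts that
$m(H)\leq\chi(H)$ for every finite loopless graph $H$. The difficulty
is that mobility is not monotone under homomorphisms. A coloring
$H\to K_n$ gives no direct way to lift the rigid colorings of a test
graph to $H$.

Brightwell and Winkler proved the conjecture for $\chi(H)\leq3$. In
general they bounded mobility through a second invariant, the
\emph{warmth} $w(H)$, obtaining
\[
w(H)\leq\chi(H),\qquad m(H)\leq2w(H)-1\leq2\chi(H)-1;
\]
see the summary in \cite{FKM}. Their theorem is quoted in
\cite[Theorem~6.2.6]{Kozlov} and \cite[Theorem~4.3]{DS} in a form
equivalent to $m(H)\leq2\chi(H)-2$. Fadnavis, Kahle, and
Martinez-Figueroa \cite{FKM} verified the conjecture for sparse random
graphs, and they report that Lov\'asz may have an unpublished proof for
$\chi(H)=4$. Dochtermann and Schultz \cite{DS} proved a weak form of a
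version of the conjecture involving higher connectivity.

We do not settle the conjecture. Our main result is that, up to a
constant factor, it holds with the chromatic number replaced by a much
smaller invariant. The \emph{local chromatic number} $\psi(H)$ of
\cite{EFHKRS} allows any number of colors and counts only those that
appear in a closed neighborhood. Its directed version $\psid(H)$ counts
only those in a closed out-neighborhood, for the best orientation of
$H$. Precise definitions are in Section~\ref{secreview}.

\begin{thm}\label{thmlocal}
Let $H$ be a finite loopless graph with at least one edge. Then
\[
m(H)\leq4\psi(H)-5\qquad\text{and}\qquad m(H)\leq8\psid(H)-9.
\]
\end{thm}

\begin{cor}\label{corconj}
Lov\'asz's conjecture holds for every such graph with
$\chi(H)\geq4\psi(H)-5$, and for every such graph with
$\chi(H)\geq8\psid(H)-9$.
\end{cor}

There are graphs with $\psi=3$ and arbitrarily large chromatic number
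\cite{EFHKRS}, so a bound on mobility in terms of $\chi$ gives no bound
in terms of $\psi$. Complete graphs show that the constants $4$ and $8$
are optimal up to a factor of four. The closest earlier results on
local colorings that we know of are due to Simonyi and Tardos
\cite{ST06,ST11}. They showed that the Borsuk--Ulam lower bounds for
$\chi$ also bound $\psi$ and $\psid$, at the cost of factors of two and
four. Theorem~\ref{thmlocal} does the same for the Brightwell--Winkler
bound, at the same cost.

The method also gives a small improvement of the general bound.

\begin{thm}\label{thmglobal}
If $H$ is a finite loopless graph with $\chi(H)\geq3$, then
$m(H)\leq2\chi(H)-3$.
\end{thm}

For $\chi(H)=3$ this recovers the known case of the conjecture. In both
theorems the test graphs that we construct are bipartite and can be
given arbitrarily large girth.

For the proofs, we place the vertices of $H$ in a convex body so that
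the inner products along edges are as negative as possible. For a ball
this is vector coloring \cite{KMS} in a fixed dimension. An optimal
placement carries an equilibrium stress, as in the theory of jammed
packings \cite{Connelly}, and each stressed vertex is held in position
by its neighbors. When the body is close to a weighted $\ell^1$ ball,
the number of neighbors needed is bounded independently of the
dimension. This is the point at which the total number of colors drops
out. Forcing the value at a vertex from a few neighbors, and then
passing to a finite graph of about twice the degree, is the strategy of
\cite{BW}.

\section{Review of Local Colorings and Warmth}\label{secreview}

In this section we fix the definitions of the invariants. Throughout,
$H$ is a finite simple graph with vertex set $V$ and at least one edge.

\begin{defn}
The \emph{local chromatic number} $\psi(H)$ is the least value of
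$s+1$ for which $H$ has a proper coloring, with any number of colors,
in which the neighbors of each vertex use at most $s$ colors. We write
$\psid(H)$ for the least value of $s+1$ for which $H$ has an
orientation and a proper coloring in which the out-neighbors of each
vertex use at most $s$ colors.
\end{defn}

Thus $\psid(H)$ is the minimum over all orientations of the directed
local chromatic number of K\"orner, Pilotto, and Simonyi \cite{KPS},
and $2\leq\psid(H)\leq\psi(H)\leq\chi(H)$. The next definition lets us
treat the two invariants together.

\begin{defn}
Let $s\geq1$ and $\nu\in\{1,2\}$. An \emph{$(s,\nu)$-coloring} of $H$
consists of a proper coloring $c\colon V\to\{1,\dotsc,n\}$, for some
$n$, and for each vertex $v$ a set $L_v$ of exactly $s$ colors other
than $c(v)$. We require that for each edge $uv$, at least $\nu$ of the
two statements $c(u)\in L_v$ and $c(v)\in L_u$ hold.
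\end{defn}

Take for $L_v$ the colors of the neighbors or out-neighbors of $v$,
adding unused colors if necessary. This shows that $H$ has a
$(\psi(H)-1,2)$-coloring and a $(\psid(H)-1,1)$-coloring.

\begin{defn}[\cite{BW}]
Let $T^d$ be the infinite rooted tree in which every vertex has $d$
children. A homomorphism $f\colon T^d\to H$ is \emph{cold} if there is
a vertex $a$ of $H$ such that, for every $\ell$, no homomorphism
agreeing with $f$ at depth $\ell$ sends the root to $a$. The
\emph{warmth} $w(H)$ is the largest $w$ such that there is no cold
homomorphism $T^{w-2}\to H$.
\end{defn}

\section{Review of Convexity}\label{secconvex}

We need three standard facts. The first is a form of the minimax
theorem \cite[\S37]{Rockafellar}.

\begin{prop}\label{propminimax}
Let $Z$ be a non-empty compact convex subset of a Euclidean space, and
let $A_1,\dotsc,A_r$ be affine functions. If $\min_iA_i(z)\leq0$ for
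every $z\in Z$, then some convex combination of the $A_i$ is at most
$0$ on all of $Z$.
\end{prop}

Call a function $\varphi\colon\bR\to[0,\infty)$ \emph{admissible} if it
is strictly convex, vanishes at $0$, and is differentiable away from
$0$. Given such a function and a dimension $n$, put
\[
F(z)=\sum_{i=1}^n\varphi(z_i),\qquad K=\{z\in\bR^n\mid F(z)\leq1\}.
\]
The set $K$ is compact and convex, and $F(0)<1$. The subdifferential
$\partial F(z)$ is the product of the compact intervals
$\partial\varphi(z_i)$. The $i$th factor is a single point whenever
$z_i\neq0$.

\begin{prop}\label{propkkt}
Let $y\neq0$. A point $x\in K$ minimizes $\ip{\cdot}{y}$ on $K$ if and
only if $F(x)=1$ and $-y\in\lambda\,\partial F(x)$ for some
$\lambda>0$. The minimizer is unique.
\end{prop}

\begin{proof}
A non-zero linear function has no minimum at an interior point, so a
minimizer satisfies $F(x)=1$. The first statement is then the usual
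description of the normal cone of a sublevel set
\cite[\S23]{Rockafellar}. The midpoint of two distinct minimizers would
be a minimizer with $F<1$, by strict convexity.
\end{proof}

The last fact is the usual bound on the support of a basic solution of
a linear system.

\begin{prop}\label{propbasic}
Let $T$ be a finite set, $M\colon\bR^T\to\bR^n$ a linear map, and
$I_1,\dotsc,I_n$ compact intervals, possibly single points. Let
$\omega$ be a vertex of the polyhedron
\[
\Omega=\{\omega\in\bR^T\mid\omega\geq0,\
M\omega\in I_1\times\dotsb\times I_n\}.
\]
Then the number of non-zero entries of $\omega$ is at most the number
of indices $i$ for which $(M\omega)_i$ is an endpoint of $I_i$.
\end{prop}

\begin{proof}
Otherwise there is a non-zero vector $\xi$, supported in the support of
$\omega$, with $(M\xi)_i=0$ at all of these indices. Then
$\omega\pm\epsilon\xi\in\Omega$ for small $\epsilon>0$, so $\omega$ is
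not a vertex.
\end{proof}

\section{Braces and Test Graphs}\label{secbrace}

This section isolates the structure on $H$ from which we build a
disconnected homomorphism graph.

\begin{defn}
Let $x$ be a function on $V$, whose values we call \emph{positions}. A
set $S\subset V$ \emph{pins} a vertex $v$ if the following holds:
whenever a vertex $h$ has, for each $s\in S$, a neighbor with the same
position as $s$, then $h$ has the same position as $v$.

A \emph{$D$-brace} on $H$ consists of a function $x$ on $V$ and a
non-empty set $J$ of edges of $H$, with the following properties.
\begin{enumerate}
\item Adjacent vertices of $H$ have different positions.
\item For each ordered pair $(u,v)$ with $uv\in J$, there is a set
$S(u,v)$ of at most $D$ vertices, each joined to $v$ by an edge of $J$,
which contains $u$ and pins~$v$.
\end{enumerate}
\end{defn}

A brace is a variant of the stable families of \cite{BW}. The
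additional feature is that $S(u,v)$ contains $u$, so each edge of $J$
can be used by either of its ends. This is what allows degree $2D-2$
in place of $2D$ below.

\begin{cons}\label{construct}
Suppose given a $D$-brace with $D\geq2$. Let $E$ be the set of ordered
pairs $(u,v)$ with $uv\in J$. For $e=(u,v)\in E$, choose a list
$a_1(e),\dotsc,a_{D-1}(e)$ of elements of $S(u,v)$, with repetition
allowed, which includes every element other than $u$. Put
\[
\sigma_i(e)=(v,a_i(e))\in E,\qquad
P(e,e')=\#\{i\mid\sigma_i(e)=e'\}.
\]
The matrix $P/(D-1)$ is stochastic with rational entries, so it has a
rational stationary distribution. Clearing denominators gives
non-negative integers $N(e)$, not all zero, with
\begin{equation}\label{eqstationary}
\sum_{e\in E}N(e)P(e,e')=(D-1)N(e')\qquad\text{for all }e'\in E.
\end{equation}

Let $Y$ be a set having $N(e)$ elements of \emph{type} $e$ for each
$e\in E$. Give each element of type $e$ outgoing half-edges marked
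$\sigma_1(e),\dotsc,\sigma_{D-1}(e)$, and $D-1$ incoming half-edges
marked $e$. By \eqref{eqstationary}, each mark appears on equally many
outgoing and incoming half-edges. Pair the outgoing half-edges with the
incoming ones so that the marks agree. The result is a directed
multigraph on $Y$ with all in-degrees and out-degrees equal to $D-1$.

Define $f_0\colon Y\to V$ by sending an element of type $(u,v)$ to $v$.
Every arc runs from a type $(u,v)$ to a type $(v,a)$ with $va\in J$, so
$f_0$ sends its ends to adjacent vertices of $H$. In particular there
are no loops. Let $G_0$ be the underlying simple graph.
\end{cons}

\begin{thm}\label{thmbrace}
Suppose that $H$ has a $D$-brace with $D\geq2$. For every $g$ there is
a finite bipartite graph $G$, of girth at least $g$ and maximum degree
at most $2D-2$, such that $\Hom(G,H)$ has more than one component. In
particular, $m(H)\leq2D-1$.
\end{thm}

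\begin{proof}
The graph $G_0$ of Construction~\ref{construct} has maximum degree at
most $2D-2$, and $f_0\colon G_0\to H$ is a homomorphism. Let $y$ have
type $e=(u,v)$. Since $D\geq2$, it has an in-neighbor, and $f_0$ sends
every in-neighbor of $y$ to $u$. The out-neighbors of $y$ are sent to
$a_1(e),\dotsc,a_{D-1}(e)$. Hence the image of the neighborhood of $y$
contains $S(u,v)$, and so pins $f_0(y)=v$.

Let $G$ be a finite bipartite covering graph of $G_0$ of girth at least
$g$. To obtain one, take the bipartite double cover and apply residual
finiteness of free groups to each of its components. Let $f$ be the
composite $G\to G_0\to H$. Covering maps are bijective on
neighborhoods, so $G$ has maximum degree at most $2D-2$, and for every
vertex $y$ of $G$ the image of the neighborhood of $y$ pins $f(y)$.

Consider the set
\[
C=\{f'\in\Hom(G,H)\mid x\circ f'=x\circ f\},
\]
which contains $f$. Suppose that $f'\in C$ and that a homomorphism
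$f''$ differs from $f'$ only at $y$. For each neighbor $z$ of $y$, the
vertex $f''(y)$ is adjacent to $f'(z)$, which has the same position as
$f(z)$. By pinning, $f''(y)$ has the same position as $f(y)$, so
$f''\in C$. Thus $C$ is a union of components.

Finally, choose an edge $ab$ of $H$. One homomorphism sends the two
sides of $G$ to $a$ and $b$ respectively, and another sends them to $b$
and $a$. Since $a$ and $b$ have different positions, these two
homomorphisms cannot both lie in $C$.
\end{proof}

\section{A Reduction of Theorem~\ref{thmlocal}}\label{secredux}

We now obtain braces from an optimization problem. This proves
Theorem~\ref{thmglobal} and reduces Theorem~\ref{thmlocal} to a
counting lemma.

Fix an admissible function $\varphi$ and a dimension $n$, and let $F$
and $K$ be as in Section~\ref{secconvex}. Define
\[
\theta=\max_{x\in K^V}\ \min_{uv\in E(H)}\bigl(-\ip{x_u}{x_v}\bigr).
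\]
The maximum exists by compactness. Assume that $\theta>0$, and fix an
optimal $x$. We use $x_v$ as the position of $v$. Adjacent vertices
have different positions because their inner product is negative. Call
an edge $uv$ \emph{tight} if $\ip{x_u}{x_v}=-\theta$.

\begin{prop}\label{propstress}
There are non-negative weights $\rho_{uv}=\rho_{vu}$ on the tight
edges, not all zero, such that for every vertex $v$ the point $x_v$
minimizes $\ip{\cdot}{\sum_u\rho_{uv}x_u}$ on $K$.
\end{prop}

\begin{proof}
For a tight edge $uv$, define an affine function of $z\in K^V$ by
\[
A_{uv}(z)=-\ip{z_u-x_u}{x_v}-\ip{x_u}{z_v-x_v}.
\]
Suppose that some $z$ makes all of these positive. Then for small
$t>0$, the placement $x+t(z-x)\in K^V$ has inner product less than
$-\theta$ on every tight edge. By continuity the same holds on every
other edge. This contradicts the definition of $\theta$.

Proposition~\ref{propminimax} therefore gives a convex combination with
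$\sum\rho_{uv}A_{uv}\leq0$ on $K^V$. Taking $z$ equal to $x$ except at
$v$ gives
\[
\Bigl\langle z_v-x_v,\sum_u\rho_{uv}x_u\Bigr\rangle\geq0
\qquad\text{for all }z_v\in K.\qedhere
\]
\end{proof}

\begin{cons}\label{conspolytope}
Let $J$ be the set of edges of positive weight. Let $v$ be an end of an
edge of $J$, and let $J(v)=\{u\mid uv\in J\}$. For
$\omega\in\bR^{J(v)}$ write
\[
y(\omega)=\sum_{u\in J(v)}\omega_ux_u.
\]
Since the edges of $J$ are tight,
\begin{equation}\label{eqtight}
\ip{x_v}{y(\omega)}=-\theta\sum_u\omega_u.
\end{equation}
Let $\bar\omega$ be the vector $(\rho_{uv})_{u\in J(v)}$, rescaled to
have sum $1$. By \eqref{eqtight}, $y(\bar\omega)\neq0$.
Propositions~\ref{propstress} and~\ref{propkkt} show that $F(x_v)=1$
and that, for some $\lambda_v>0$, the vector $y(\bar\omega)$ lies in
the box
\[
B_v=-\lambda_v\,\partial F(x_v).
\]
Define
\[
\Omega_v=\{\omega\in\bR^{J(v)}\mid\omega\geq0,\ y(\omega)\in B_v\}.
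\]
\end{cons}

\begin{prop}\label{proppin}
Every $\omega\in\Omega_v$ has sum $1$, and its support pins $v$. If,
for all $v$, every vertex of $\Omega_v$ has at most $D$ non-zero
entries, then $(x,J)$ is a $D$-brace.
\end{prop}

\begin{proof}
The $i$th factor of $B_v$ is a single point whenever the $i$th
coordinate of $x_v$ is non-zero. So $\ip{x_v}{\cdot}$ is constant on
$B_v$, and its value is $\ip{x_v}{y(\bar\omega)}=-\theta$. Now
\eqref{eqtight} shows that every $\omega\in\Omega_v$ has sum $1$ and
satisfies $y(\omega)\neq0$. By Proposition~\ref{propkkt}, $x_v$ is the
unique minimizer of $\ip{\cdot}{y(\omega)}$ on $K$.

Suppose that $h$ has a neighbor with position $x_u$ for each $u$ in the
support of $\omega$. Then $\ip{x_h}{x_u}\leq-\theta$ for all such $u$,
and so
\[
\ip{x_h}{y(\omega)}\leq-\theta=\ip{x_v}{y(\omega)}.
\]
By uniqueness $x_h=x_v$. Thus the support of $\omega$ pins $v$.

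For the last statement, let $u\in J(v)$. The polytope $\Omega_v$
contains the point $\bar\omega$, and $\bar\omega_u>0$. It therefore has
a vertex $\omega$ with $\omega_u>0$. Take $S(u,v)$ to be the support of
this vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmglobal}]
Take $n=\chi(H)-1\geq2$ and $\varphi(t)=t^2$, so that $K$ is the unit
ball. Sending the color classes to the vertices of an inscribed regular
simplex shows that $\theta\geq1/n>0$. By Proposition~\ref{propbasic},
every vertex of $\Omega_v$ has at most $n$ non-zero entries. So $H$ has
an $n$-brace, and Theorem~\ref{thmbrace} gives
$m(H)\leq2n-1=2\chi(H)-3$.
\end{proof}

For a local coloring the dimension is the total number of colors, which
we cannot control. The following lemma replaces the dimension bound.

\begin{lem}\label{lemmain}
Suppose that $H$ has an $(s,\nu)$-coloring with $n$ colors. There is an
admissible $\varphi$ such that, in dimension $n$, we have $\theta>0$
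and every vertex of every $\Omega_v$ has at most $4s/\nu$ non-zero
entries.
\end{lem}

Granting the lemma, Proposition~\ref{proppin} shows that $H$ has a
$D$-brace for both
\begin{equation}\label{eqD}
D=2(\psi(H)-1)\qquad\text{and}\qquad D=4(\psid(H)-1).
\end{equation}
Both values are at least $2$. Theorem~\ref{thmbrace} then gives the two
inequalities of Theorem~\ref{thmlocal}.

\section{The Proof of Lemma~\ref{lemmain}}

The number $4s/\nu$ is an integer. Choose $\beta,\eta\in(0,1)$ small
enough that
\begin{equation}\label{eqchoice}
\frac{4s(1+\eta)^3}{\nu-\beta}<\frac{4s}{\nu}+1.
\end{equation}
Define
\[
\gamma(t)=\max(t,-t/\beta),\qquad
\Gamma(z)=\sum_{i=1}^n\gamma(z_i),\qquad
\varphi(t)=\gamma(t)+\eta t^2.
\]
Then $\varphi$ is admissible and $F(z)=\Gamma(z)+\eta|z|^2$. This is an
asymmetric form of the elastic net penalty \cite{ZH}: the first term
produces sparsity and the second produces uniqueness. The function
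$\Gamma$ is convex and positively homogeneous, and
$|z|\leq\Gamma(z)$ because $\beta<1$. In particular,
\begin{equation}\label{eqnorm}
|z|\leq\Gamma(z)\leq1\qquad\text{for all }z\in K.
\end{equation}

We first bound $\theta$ from below. Let $e_1,\dotsc,e_n$ be the
standard basis, and for $v\in V$ put
\[
z_v=\frac12\Bigl(e_{c(v)}-\frac{\beta}{s}\sum_{j\in L_v}e_j\Bigr).
\]
Since $c(v)\notin L_v$ and $L_v$ has $s$ elements, $\Gamma(z_v)=1$. For
an edge $uv$ we have $c(u)\neq c(v)$, and the definition of an
$(s,\nu)$-coloring gives
\[
\ip{z_u}{z_v}
\leq\frac14\Bigl(-\frac{\nu\beta}{s}
+\frac{\beta^2}{s^2}\,\#(L_u\cap L_v)\Bigr)
\leq-\frac{\beta(\nu-\beta)}{4s}.
\]
With $t=1/(1+\eta)$ we have $F(tz_v)\leq t+\eta t^2\leq1$, so the
points $tz_v$ lie in $K$. It follows that
\begin{equation}\label{eqtheta}
\theta\geq\frac{\beta(\nu-\beta)}{4s(1+\eta)^2}>0.
\end{equation}

Next we bound the multiplier $\lambda=\lambda_v$ of
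Construction~\ref{conspolytope}. Write $x_v=(\xi_1,\dotsc,\xi_n)$. The
box $B_v$ is the product of the intervals
\[
I_i=\begin{cases}
\{-\lambda(1+2\eta\xi_i)\}&\text{if }\xi_i>0,\\
[-\lambda,\ \lambda/\beta]&\text{if }\xi_i=0,\\
\{\lambda(1/\beta-2\eta\xi_i)\}&\text{if }\xi_i<0.
\end{cases}
\]
Pair $x_v$ with $y(\bar\omega)\in B_v$. Using $F(x_v)=1$ and
\eqref{eqnorm}, we obtain
\begin{equation}\label{eqlambda}
\theta=\lambda\bigl(\Gamma(x_v)+2\eta|x_v|^2\bigr)
=\lambda\bigl(1+\eta|x_v|^2\bigr)\leq\lambda(1+\eta).
\end{equation}

Finally, let $\omega$ be a vertex of $\Omega_v$ and let $y=y(\omega)$.
Let $r$ be the number of indices $i$ for which $y_i$ is an endpoint of
$I_i$. At such an index, the description of $I_i$ shows that
$y_i\leq-\lambda$ or $y_i\geq\lambda/\beta$. In either case
$\gamma(y_i)\geq\lambda/\beta$. On the other hand, $\omega$ has sum $1$
by Proposition~\ref{proppin}, so $y$ is a convex combination of points
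of $K$. Hence
\[
\frac{r\lambda}{\beta}\leq\Gamma(y)\leq1.
\]
Combining this with \eqref{eqlambda}, \eqref{eqtheta}, and
\eqref{eqchoice} gives
\[
r\leq\frac{\beta}{\lambda}\leq\frac{\beta(1+\eta)}{\theta}
\leq\frac{4s(1+\eta)^3}{\nu-\beta}<\frac{4s}{\nu}+1.
\]
So $r\leq4s/\nu$. By Proposition~\ref{propbasic}, $\omega$ has at most
$r$ non-zero entries. This proves Lemma~\ref{lemmain}, and with it
Theorem~\ref{thmlocal} and Corollary~\ref{corconj}.

\section{Warmth and examples}

The same braces give a local analogue of the inequality
$w(H)\leq\chi(H)$ of \cite{BW}.

\begin{thm}\label{thmwarm}
For every finite loopless graph $H$ with at least one edge,
\[
w(H)\leq2\psi(H)-1\qquad\text{and}\qquad w(H)\leq4\psid(H)-3.
\]
\end{thm}

\begin{proof}
Suppose that $H$ has a $D$-brace, and let $d\geq D$. For each vertex
$v$ incident to $J$, fix one of the pinning sets $S(u,v)$ and call it
$S_v$. Its elements are again incident to $J$. Define
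$f\colon T^d\to H$ by sending the root to such a vertex $v_0$ and
continuing downward: if a vertex is sent to $v$, map its children onto
$S_v$.

Let $f'$ agree with $f$ at depth $\ell$. By pinning and induction
toward the root, $x\circ f'=x\circ f$ at all depths up to $\ell$. So
$f'$ cannot send the root to any neighbor of $v_0$, and $f$ is cold.
Therefore $w(H)\leq D+1$. Now substitute the values in \eqref{eqD}.
\end{proof}

\begin{example}
The complete graph has $m(K_n)=w(K_n)=\psi(K_n)=n$. A nearly regular
tournament gives $\psid(K_n)=\lfloor n/2\rfloor+1$. So the leading
constants in Theorem~\ref{thmlocal} are within a factor of four of the
best possible, and those in Theorem~\ref{thmwarm} are within a factor
of two.
\end{example}

\begin{example}
Let $Q$ be a finite loopless digraph. Its arc graph has the arcs of $Q$
as vertices, with $(a,b)$ adjacent to $(b,c)$. Color each arc by its
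tail, and orient each edge from $(a,b)$ to $(b,c)$, choosing either
direction when $c=a$. All out-neighbors of $(a,b)$ then have color $b$.
This structure pulls back along homomorphisms. Consequently every
finite graph $H$ that has an edge and maps to an arc graph satisfies
$m(H)\leq7$ and $w(H)\leq5$. Lov\'asz's conjecture thus holds for all
of these graphs with $\chi(H)\geq7$. Their chromatic numbers are
unbounded, since the arc graph of the transitive tournament on $n$
vertices has chromatic number $\lceil\log_2n\rceil$.
\end{example}

\section{Conclusions}

Mobility and warmth are controlled by the number of colors that a
single vertex sees, even if it looks only along outgoing edges. The
total number of colors plays no role. This proves Lov\'asz's conjecture
for graphs whose chromatic number exceeds their local chromatic number
by a factor of four. For arbitrary non-bipartite graphs we reach only
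$m(H)\leq2\chi(H)-3$. The braces used for that bound have size
$\chi(H)-1$, which is exactly the degree that the conjecture calls for.
The remaining factor of two is lost in Construction~\ref{construct},
where a vertex receives $D-1$ incoming edges and only one of them is
needed to pin it. We do not know whether this loss can be avoided.

\end{document}
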